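# A short proof of the Ma–Wang theorem on quasimorphisms vanishing on a handlebody group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma and Wang proved that the mapping class group has an infinite-dimensional space of quasimorphisms bounded on a handlebody group, on all curve stabilisers, and on finitely many given cyclic subgroups. We prove this from classical facts about measured laminations and the residual finiteness of free groups. The proof uses no coarse hyperbolic geometry, and the quasimorphisms have defect at most 9 in every genus.

## 1. Introduction

Let $H$ be a handlebody of genus at least two, with boundary $S$. Let $G=\mathrm{Mod}(S)$, and let $\mathcal H<G$ be the group of classes that extend over $H$. A function $h\colon G\to\mathbb R$ is a *quasimorphism* if its *defect* $\sup_{f,g}|h(fg)-h(f)-h(g)|$ is finite. Write $\mathrm{QH}(G)$ for the space of quasimorphisms modulo bounded functions. A *curve* is an isotopy class of essential simple closed curves on $S$. A *meridian* is a curve that bounds a disc in $H$.

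**Theorem.** *There are quasimorphisms $h_1,h_2,\ldots\colon G\to\mathbb Z$, of defect at most $9$ and linearly independent in $\mathrm{QH}(G)$, with the following properties.*

1. *Each $h_j$ vanishes on $\mathcal H$.*
2. *$|h_j|\le 9$ on the stabiliser of every curve.*
3. *For any cyclic subgroups $C_1,\dots,C_n<G$, the elements of the span of the $h_j$ that are bounded on every $C_k$ form a subspace of codimension at most $n$, hence of infinite dimension.*

*Given an infinite normal subgroup $\Gamma\lhd G$, the $h_j$ can be chosen so that their restrictions are linearly independent in $\mathrm{QH}(\Gamma)$.*

This contains the main theorem of Ma and Wang [MW, Theorems 1.1 and 1.2], which disproves Reznikov's bounded width conjecture for Heegaard splittings. The last sentence contains their theorem on the Johnson filtration.

### Previous work

Bestvina and Fujiwara proved that $\mathrm{QH}(G)$ is infinite-dimensional [BF1], and then obtained boundedness on curve stabilisers and on given cyclic subgroups [BF2]. Ma and Wang added the handlebody group. Their proof uses:

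- hyperbolicity of the curve graph [MM1] and quasiconvexity of disc sets [MM2];
- the theorem of Maher and Schleimer [MS] that coning off all disc sets leaves a graph of infinite diameter;
- the Bestvina–Fujiwara construction, with weak proper discontinuity (WPD) and Schottky subgroups.

The proof in [MS] in turn uses train track splitting sequences, subsurface projections, the Masur–Minsky distance formula, and the fact that the limit set of a handlebody has measure zero. Maher, Masai and Schleimer [MMS] later proved a WPD property for the coned-off graph. With [BF1], this gives a quicker deduction, but one that still rests on the geometry of the curve graph and its disc sets.

### What is new

The proof below uses none of these results. It has three steps.

- **Construction (§3).** We obtain quasimorphisms directly by counting nested pairs of open sets in $\mathcal{PML}$. The count is Bowditch's [Bow]. The no-crossing argument is due to Bestvina and Feighn [BFe, §3], who use it to build a hyperbolic graph. We observe that the count, antisymmetrised as in Brooks [Br], is already a quasimorphism.
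- **The handlebody (§4).** We show that pairs of meridians of a common handlebody are nowhere dense in $\mathcal{PML}\times\mathcal{PML}$. This replaces the Maher–Schleimer theorem. We reprove a short-meridian lemma by the method of Casson and Long [CL, L] (see also [A]). The main new idea is to combine it with residual finiteness.
- **Independence (§§5–6).** A compactness argument and a sign in homology replace WPD and Schottky subgroups.

The infinite diameter theorem of [MS] follows as a by-product.

## 2. Classical background

Fix a hyperbolic metric on $S$. Let $\mathcal{ML}$ be the space of measured laminations, with length function $\ell$ and intersection form $i$. Let $X=\mathcal{PML}$, which is a sphere. We regard curves as points of both spaces, and let $G$ act diagonally on $X^2$. We use the following textbook facts [FLP, CB, FM, I, Bon].

**(F1)** The functions $\ell$ and $i$ are continuous and homogeneous. The form $i$ is symmetric and $G$-invariant, and $i(x,x)=0$. Curves are dense in $X$, and so is every $G$-orbit.

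**(F2)** Only finitely many curves have length below a given bound. Some finite set of curves has finite pointwise stabiliser in $G$. Any two curves are joined by a finite sequence of curves in which consecutive terms are disjoint.

**(F3)** If no positive power of $\psi\in G$ fixes a curve, then $\psi$ is pseudo-Anosov. Pseudo-Anosov classes exist. Each has fixed points $\psi^\pm\in X$ and a dilatation $\lambda>1$, shared by its inverse and its conjugates, such that:

- $\psi^{\pm n}\to\psi^\pm$ uniformly on compact subsets of $X\setminus\{\psi^\mp\}$ as $n\to\infty$;
- for each curve $c$, the sequence $\lambda^{-n}\psi^{\pm n}c$ converges in $\mathcal{ML}$ to a nonzero representative of $\psi^\pm$, which $\psi$ multiplies by $\lambda^{\pm1}$;
- $i(\psi^-,w)+i(\psi^+,w)>0$ for all nonzero $w\in\mathcal{ML}$;
- in the support of $\psi^\pm$ every half-leaf is dense, and the complementary regions are ideal polygons. In particular, $\psi^\pm$ crosses every curve.

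Write $p(\psi)=(\psi^-,\psi^+)\in X^2$.

**Lemma 1.** *Let $N\lhd G$ be infinite, and let $U^-,U^+\subset X$ be nonempty and open.*

*(a) Every coset $sN$ contains an element $\psi$ with $\psi(X\setminus U^-)\subset U^+$.*

*(b) The set $N\cdot(U^-\times U^+)$ is dense in $X^2$.*

*Proof.* (a) First let $N=G$. Take a pseudo-Anosov $\phi$ and elements $g_\pm$ with $g_\pm\phi^\pm\in U^\pm$. Then $g_+\phi^ng_-^{-1}$ works for large $n$.

In general, some $t\in N$ acts nontrivially on $X$, by (F2). Choose a nonempty open set $W$ with $tW\cap W=\emptyset$. Shrink $U^\pm$ so that $sU^-\cap U^+=\emptyset$. By the first case, there are $f_\pm\in G$ with $f_\pm(X\setminus U^\pm)\subset W$. Then $t_\pm=f_\pm^{-1}tf_\pm\in N$ moves $X\setminus U^\pm$ off itself, that is, into $U^\pm$. Take $\psi=t_+st_-$.

(b) Let $V^\pm$ be nonempty open sets. After shrinking, we may assume $U^-\cap U^+=V^-\cap V^+=\emptyset$. Choose $\psi\in N$ with $\psi(X\setminus U^-)\subset V^+$. Then $\psi U^+\subset V^+$ and $\psi U^-\supset V^-$, so $\psi(U^-\times U^+)$ meets $V^-\times V^+$. ∎

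## 3. Quasimorphisms from walls

A *wall* is a nonempty open product $A=A^-\times A^+\subset X^2$ such that
$$i(x,y)\,i(z,w)<i(x,z)\,i(y,w)\qquad\text{for all }x,y\in A^-,\ z,w\in A^+.\tag{1}$$
This condition does not depend on the representatives in $\mathcal{ML}$, and it is preserved by $G$. It forces $i>0$ on $A$, so $A^-\cap A^+=\emptyset$.

If $i(x,z)>0$, then (1) holds for $y=x$ and $w=z$. By continuity, every sufficiently small open product neighbourhood of $(x,z)$ is a wall. Pairs with $i>0$ are dense in $X^2$: take a translate of a pseudo-Anosov fixed point and a curve. So every nonempty open subset of $X^2$ contains a wall.

*Two walls $A,B$ never cross: one of the four sets $A^\pm\cap B^\pm$ is empty.* Otherwise, choose
$$x\in A^-\cap B^-,\quad y\in A^-\cap B^+,\quad z\in A^+\cap B^-,\quad w\in A^+\cap B^+.$$
Then $A$ gives the inequality (1), and $B$ gives its reverse.

Write $A<B$ if $A^+\cup B^-=X$. This implies $A^-\subset B^-$ and $A^+\supset B^+$.

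Now fix a wall $A$. For nonempty sets of curves $P,Q$, a *chain from $P$ to $Q$* is a sequence $A_1<\dots<A_n$ of $G$-translates of $A$ with $P\subset A_1^-$ and $Q\subset A_n^+$. Let $(P|Q)$ be the supremum of the lengths $n$ of such chains, or $0$ if there are none. This count is $G$-invariant. We write $(a|bc)$ for $(\{a\}|\{b,c\})$, and so on. Note that
$$(a|b)=0\quad\text{if the orbit }G\cdot(a,b)\text{ misses }A.\tag{2}$$

**Lemma 2.** *For all curves $a,b,c$, the count $(a|b)$ is finite, and*
$$(a|bc)+(ac|b)-2\ \le\ (a|b)\ \le\ (a|bc)+(ac|b)+1.$$

*Proof.* Let $A_1<\dots<A_n$ be a chain from $a$ to $b$. Let $j$ be the last index with $c\in A_j^+$, or $0$ if there is none. The walls $A_1,\dots,A_j$ count towards $(a|bc)$. If $j+2\le n$, then $c\notin A_{j+1}^+$ gives $c\in A_{j+2}^-$, so $A_{j+2},\dots,A_n$ count towards $(ac|b)$. This proves the upper bound, and hence
$$(a|b)\le(a|c)+(c|b)+1.\tag{3}$$
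By (2), disjoint curves have count $0$. Finiteness follows from (3) and (F2).

For the lower bound, take longest chains $A_1<\dots<A_m$ from $a$ to $\{b,c\}$ and $B_1<\dots<B_n$ from $\{a,c\}$ to $b$. Since $(a|b)\ge\max(m,n)$, we may assume $m,n\ge2$. We have
$$a\in A_m^-\cap B_1^-,\qquad c\in A_m^+\cap B_1^-,\qquad b\in A_m^+\cap B_1^+.$$
Walls do not cross, so $A_m^-\cap B_1^+=\emptyset$. Since $X\setminus A_{m-1}^+\subset A_m^-$ and $X\setminus B_2^-\subset B_1^+$, it follows that $A_{m-1}<B_2$. Thus
$$A_1<\dots<A_{m-1}<B_2<\dots<B_n$$
is a chain from $a$ to $b$. ∎

Fix a meridian $o$ for the rest of the paper, and define
$$h_A(g)=(o|go)-(go|o).$$

**Proposition 3.** *The function $h_A$ has defect at most $9$, and $|h_A(g)|\le9$ whenever $g$ fixes a curve.*

*Proof.* The function $q(a,b)=(a|b)-(b|a)$ is antisymmetric and $G$-invariant. Given curves $a,b,c$, put $\tau_a=(a|bc)-(bc|a)$, and define $\tau_b,\tau_c$ symmetrically. Lemma 2 gives $|q(a,b)-(\tau_a-\tau_b)|\le3$. Summing cyclically,
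$$|q(a,b)+q(b,c)+q(c,a)|\le9.$$
The triple $(o,fo,fgo)$ gives the bound on the defect. If $gc=c$, then $q(go,c)=q(o,c)=-q(c,o)$, so the triple $(o,go,c)$ gives $|h_A(g)|\le9$. ∎

**Lemma 4.** *Suppose $\psi(X\setminus A^-)\subset A^+$. Then for every curve $c$ there is a constant $C$ with $(c|\psi^nc)\ge n-C$ for all $n\ge0$. Moreover, $\psi$ is pseudo-Anosov and $p(\psi)\in A$.*

*Proof.* The hypothesis says that $A<\psi A$. Choose curves $a\in A^-$ and $b\in A^+$. The chain $A<\psi A<\dots<\psi^nA$ and (3) give
$$n+1\le(a|\psi^nb)\le(a|c)+(c|\psi^nc)+(c|b)+2.$$
This proves the estimate. It follows that no positive power of $\psi$ fixes a curve, so $\psi$ is pseudo-Anosov.

The closed set $X\setminus A^-$ contains $\psi^nb$ for all $n\ge0$, so it contains $\psi^+$. Hence $\psi^+=\psi(\psi^+)\in A^+$. In the same way, $\psi^{-1}(X\setminus A^+)\subset A^-$ gives $\psi^-\in A^-$. ∎

## 4. Pairs of meridians are nowhere dense

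Let $D\subset X$ be the set of meridians of $H$. Each translate $gD$ is the set of meridians of a handlebody bounded by $S$.

**Lemma 5** (after Casson and Long). *There are nonempty open sets $U^\pm\subset X$ and a finite set $F$ of curves such that every translate $gD$ that meets both $U^-$ and $U^+$ also meets $F$.*

*Proof.* Realise all curves as geodesics. Let $\phi$ be pseudo-Anosov, and let $\Lambda^\pm$ be the supports of $\phi^\pm$.

*Step 1: there are $R>0$ and open neighbourhoods $U^\pm$ of $\phi^\pm$ such that, for all curves $a\in U^-$ and $b\in U^+$, every segment of length $R$ along $a$ crosses every segment of length $R$ along $b$.*

Otherwise there are curves $a_n\to\phi^-$ and $b_n\to\phi^+$ with segments of length $n$ that do not cross. Centre these segments at their midpoints and pass to a subsequence. They converge to complete geodesics $\alpha,\beta$ that do not cross.

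Every leaf of $\Lambda^-$ is also a limit of segments of the simple curves $a_n$, so $\alpha$ does not cross $\Lambda^-$. Hence $\alpha$ is a leaf of $\Lambda^-$ or a diagonal of a complementary polygon. In either case it is asymptotic to a half-leaf, and so accumulates on every leaf of $\Lambda^-$. Likewise $\beta$ accumulates on every leaf of $\Lambda^+$. Since $\Lambda^-$ crosses $\Lambda^+$, the geodesic $\alpha$ crosses $\beta$. This is a contradiction.

Shrink $U^-$ so that all its curves have length greater than $2R$. Let $F$ be the set of curves of length at most $4R$.

*Step 2: surgery.* Suppose $a\in U^-$ and $b\in U^+$ bound discs in a handlebody $V$ with boundary $S$. Make the discs transverse. Their arcs of intersection divide the points of $a\cap b$ into *pairs*. The arcs are disjoint in each disc, so no two pairs are linked on $a$ or on $b$.

The points of $a\cap b$ cut $a$ into *gaps*, each of length at most $R$ by Step 1. Call a closed arc $J\subset a$ with endpoints in $a\cap b$ *saturated* if $J\cap b$ is a union of pairs. The complement of one open gap is saturated and has length greater than $R$. So we may choose a shortest saturated arc $J$ of length at least $R$.

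Among the arcs of $b$ whose endpoints form a pair in $J$, let $K$ be shortest. The interior of $K$ misses $J$. Indeed, a point of $J$ inside $K$ would have its partner in $J$ and inside $K$, giving a shorter arc. By Step 1, $K$ has length at most $R$.

Let $J'\subset J$ be the subarc with the same endpoints as $K$. Pairs are unlinked, so either $J'$ is a single gap, or deleting its first and last gaps leaves a saturated arc. That arc is shorter than $J$, and so has length less than $R$. In both cases $J'$ has length at most $3R$.

The simple closed curve $J'\cup K$ is essential, because geodesics form no bigons. It therefore represents an element of $F$. Both $J'$ and $K$ are homotopic in $V$, relative to their endpoints, to the same arc of intersection of the discs. So $J'\cup K$ is null-homotopic in $V$, and it bounds a disc by Dehn's lemma. ∎

**Proposition 6.** *The set $G\cdot(D\times D)$ is nowhere dense in $X^2$.*

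*Proof.* We first recall why $D$ misses a nonempty open set $O\subset X$ (see [M]). Take a pants decomposition consisting of meridians. Define $O$ by the strict triangle inequalities
$$i(x,c_1)<i(x,c_2)+i(x,c_3),$$
for every pair of pants and every ordering $c_1,c_2,c_3$ of its boundary curves. The set $O$ contains any multicurve having intersection number two with each pants curve. A meridian is either a pants curve or, by an outermost arc argument, has an essential arc in some pair of pants with both ends on one boundary component. In both cases one of the inequalities fails.

Take $U^\pm$ and $F$ from Lemma 5. Its conclusion still holds if we translate all three sets by the same element of $G$. By Lemma 1(a), some element sends $F$ into $O$. So we may assume $F\cap D=\emptyset$. By Dehn's lemma, every curve of $F$ is then nontrivial in $\pi_1H$.

The free group $\pi_1H$ is residually finite, so it has a finite-index normal subgroup containing no curve of $F$. Its preimage $\Pi\lhd\pi_1S$ contains every meridian and no curve of $F$.

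The group $G$ permutes the finitely many normal subgroups of $\pi_1S$ with the same index as $\Pi$. Let $N\lhd G$ be the kernel of this action, which has finite index. Since $N$ preserves $\Pi$, we have
$$gD\cap F=\emptyset\qquad\text{for all }g\in N.$$

By Lemma 5, the set $N\cdot(D\times D)$ misses $U^-\times U^+$. It therefore misses $N\cdot(U^-\times U^+)$, which is open, and is dense by Lemma 1(b). So $N\cdot(D\times D)$ is nowhere dense. Finally, $G\cdot(D\times D)$ is a union of finitely many translates of it. ∎

## 5. Pairs along a pseudo-Anosov orbit

For a pseudo-Anosov $\psi$, let $E(\psi)$ be the closure in $X^2$ of
$$\{(go,\,g\psi^no): g\in G,\ n\ge0\}.$$
This set is $G$-invariant, and exchanging the coordinates turns it into $E(\psi^{-1})$.

**Lemma 7.** *Let $\psi$ be pseudo-Anosov.*

*(a) If $(x,y)\in E(\psi)$, $i(x,y)>0$, and neither $x$ nor $y$ is a curve, then $(x,y)\in G\cdot p(\psi)$.*

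*(b) $E(\psi)$ is nowhere dense.*

*(c) If $\psi$ acts on $H_1(S)$ as a Dehn twist about a nonseparating curve, then $p(\psi)\notin E(\psi^{-1})$.*

*Proof.* Put $u=\lim\lambda^{-n}\psi^{-n}o$ and $v=\lim\lambda^{-n}\psi^no$ in $\mathcal{ML}$. We need a standard finiteness statement (compare [BFe, §3]).

> (∗) If $u_k\to u$ and $v_k\to v$, and $f_k\in G$ are such that $f_ku_k$ and $f_kv_k$ have bounded length, then the $f_k$ take only finitely many values.

By (F3) and compactness of $X$, there is $\varepsilon>0$ such that $\varepsilon\ell(w)\le i(u_k,w)+i(v_k,w)$ for all $w$ and all large $k$. For each curve $c$, this gives
$$\varepsilon\,\ell(f_k^{-1}c)\le i(f_ku_k,c)+i(f_kv_k,c).$$
The right side is bounded, so $f_k^{-1}c$ takes finitely many values. Now (∗) follows from (F2).

(a) Suppose $(g_ko,g_k\psi^{n_k}o)\to(x,y)$. The lengths $r_k=\ell(g_ko)$ and $s_k=\ell(g_k\psi^{n_k}o)$ tend to infinity, since $x$ and $y$ are not curves. With $x,y$ normalised to unit length,
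$$\frac{i(o,\psi^{n_k}o)}{r_ks_k}\longrightarrow i(x,y)>0.$$
So $n_k\to\infty$. Since $\lambda^{-n}i(o,\psi^no)\to i(o,v)>0$, we get $r_ks_k\asymp\lambda^{n_k}$, where $\asymp$ means equality up to a bounded factor.

Put $m_k=\lfloor\log_\lambda r_k\rfloor$ and $m_k'=n_k-m_k$. Then $r_k\asymp\lambda^{m_k}$ and $s_k\asymp\lambda^{m_k'}$, so $m_k,m_k'\to\infty$. Thus (∗) applies to
$$f_k=g_k\psi^{m_k},\qquad u_k=\lambda^{-m_k}\psi^{-m_k}o,\qquad v_k=\lambda^{-m_k'}\psi^{m_k'}o.$$
Along a subsequence, $f_k$ is a constant $f$. Since $(f_ku_k,f_kv_k)$ represents $(g_ko,g_k\psi^{n_k}o)$, we conclude that $(x,y)=f\cdot p(\psi)$.

(b) Every nonempty open set contains a wall, and hence uncountably many pairs with $i>0$ in which neither entry is a curve. By (a), only countably many of these lie in $E(\psi)$.

(c) Suppose $p(\psi)\in E(\psi^{-1})$. By (a), $p(\psi)=p(\theta)$ for some conjugate $\theta=f\psi^{-1}f^{-1}$. The classes $\theta$ and $\psi$ have the same dilatation, so every $\theta^{-k}\psi^k$ fixes both $u$ and $v$. By (∗), two of these elements coincide. Hence $\theta^n=\psi^n$ for some $n>0$.

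On homology, $\psi^n$ acts by $z\mapsto z+n\langle z,c\rangle c$ for some class $c\ne0$, with a suitable sign convention for the algebraic intersection form. So $\theta^n$ acts by $z\mapsto z-n\langle z,fc\rangle fc$. Therefore
$$n\langle z,c\rangle^2=\langle z,\psi^nz\rangle=\langle z,\theta^nz\rangle=-n\langle z,fc\rangle^2.$$
This is impossible when $\langle z,c\rangle\neq0$. ∎

## 6. Proof of the Theorem

Let $T$ be a Dehn twist about a nonseparating curve. Let $\mathcal I\lhd G$ be the Torelli group, the kernel of the action on $H_1(S)$. It is infinite, since it contains the twists about separating curves.

We choose pseudo-Anosov classes $\psi_j$ and walls $A_j$ inductively. At step $j$, the set
$$Z_j=\overline{G\cdot(D\times D)}\ \cup\ \bigcup_{k<j}\big(E(\psi_k)\cup E(\psi_k^{-1})\big)$$
is closed and nowhere dense, by Proposition 6 and Lemma 7(b). Choose a wall $B$ disjoint from $Z_j$. Lemmas 1(a) and 4 give a pseudo-Anosov $\psi_j\in T\mathcal I$ with $p(\psi_j)\in B$. By Lemma 7(c), we can choose a wall $A_j$ with
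$$p(\psi_j)\in A_j,\qquad A_j\cap\big(Z_j\cup E(\psi_j^{-1})\big)=\emptyset.$$
Put $h_j=h_{A_j}$.

**Properties 1 and 2.** For $g\in\mathcal H$, both $(o,go)$ and $(go,o)$ lie in $D\times D$. So $h_j(g)=0$ by (2). Proposition 3 gives the bound on the defect and property 2.

**Independence.** By (F3), there is $m>0$ with $\psi_j^m(X\setminus A_j^-)\subset A_j^+$. For the wall $A_j$, Lemma 4 gives $(o|\psi_j^{mn}o)\to\infty$, while (2) gives $(\psi_j^{mn}o|o)=0$. So $h_j$ is unbounded on the positive powers of $\psi_j$. Also by (2), $h_j$ vanishes on $\langle\psi_k\rangle$ for $k<j$.

Let $h=\sum\alpha_jh_j$ be a nontrivial finite linear combination, and let $k$ be the least index with $\alpha_k\ne0$. Then $h(\psi_k^n)=\alpha_kh_k(\psi_k^n)$ is unbounded. So the $h_j$ are linearly independent in $\mathrm{QH}(G)$.

**Property 3.** For a quasimorphism $h$ and $g\in G$, the limit $\bar h(g)=\lim h(g^n)/n$ exists and is linear in $h$. Moreover, $|h(g^n)-n\bar h(g)|$ is at most the defect of $h$ for every $n\in\mathbb Z$. So boundedness on $\langle g\rangle$ is the single linear condition $\bar h(g)=0$.

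This completes the proof of the main theorem of [MW].

**Normal subgroups.** Given an infinite $\Gamma\lhd G$, we make one more choice at step $j$, just before choosing $A_j$. By Lemmas 7(b), 1(a) and 4, there is a pseudo-Anosov $\theta_j\in\psi_j\Gamma$ with
$$p(\theta_j)\notin E(\psi_j)\cup E(\psi_j^{-1}).$$
For any pseudo-Anosov $\psi$, we have $p(\psi)=\lim(\psi^{-n}o,\psi^no)\in E(\psi)$. Hence $p(\theta_j)$ is not a translate of $p(\psi_j^{\pm1})$. Equivalently, $p(\psi_j)$ is not a translate of $p(\theta_j^{\pm1})$. By Lemma 7(a), $p(\psi_j)$ lies outside the closed nowhere dense set $E(\theta_j)\cup E(\theta_j^{-1})$. We require $A_j$ to miss this set, and we add the set to all later $Z_{j'}$.

With $h$ and $k$ as above, $h$ now vanishes on $\langle\theta_k\rangle$. The elements $\psi_k^n\theta_k^{-n}$ lie in $\Gamma$, and
$$h(\psi_k^n\theta_k^{-n})=\alpha_kh_k(\psi_k^n)+O(1)$$
is unbounded. So the restrictions of the $h_j$ are linearly independent in $\mathrm{QH}(\Gamma)$. ∎

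**Remark.** Join two curves by an edge if they are disjoint or lie in a common translate of $D$. The resulting graph is quasi-isometric to the curve graph with all disc sets coned off. For the wall $A_1$, adjacent curves have count $0$ by (2). So by (3), the count $(a|b)$ is at most the distance from $a$ to $b$. Since the count is unbounded, the graph has infinite diameter. This recovers the infinite diameter theorem of Maher and Schleimer.
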